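\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\one}{{\bf 1}}

\begin{document}
\title{Classification of the local concavities preserved\\ by the Dirichlet heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Salani, and Takatsu gave a criterion for $F$-concavity to be preserved by the Dirichlet heat flow in a convex domain of $\R^n$, assuming that $F$ is of class $C^2$. We remove this assumption, and also the assumption that the concavity comes from a function $F$ at all. By a concavity we mean any affine invariant class of quasi-concave functions which contains the multiples of characteristic functions of convex sets and is closed under minima and limits. We prove the following.
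\begin{itemize}
\item[(1)] If $F$-concavity is preserved, then $F$ is automatically of class $C^2$. In particular, log-concavity is the weakest preserved $F$-concavity also for $n=1$.
\item[(2)] For $n\ge2$, every preserved local concavity is an $F$-concavity. For $n=1$ there is, besides quasi-concavity, exactly one further family.
\item[(3)] For $n\ge2$, every preserved concavity, local or not, lies between hot-concavity and log-concavity. Nonlocal ones exist.
\item[(4)] For $n\ge2$, every bounded initial datum which is not log-concave has a restriction to a half-space whose solution fails to be quasi-concave at all small times.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
In what follows $\Omega$ is a non-empty convex domain in $\R^n$, $n\ge1$, and $I=[0,a)$ with $a\in(0,\infty]$. Functions on $\Omega$ are extended by zero to $\R^n$. For nonnegative $\phi\in L^\infty(\Omega)$, we write $e^{t\Delta_\Omega}\phi$ for the bounded solution of
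\begin{equation}
\tag{H}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u & \mbox{in }\Omega\times(0,\infty),\\
u=0 & \mbox{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=\phi & \mbox{in }\Omega,
\end{array}
\right.
\end{equation}
and call it the Dirichlet heat flow (DHF). The subscript is omitted when $\Omega$ is the whole space.

Brascamp and Lieb \cite{BL} showed that DHF preserves log-concavity. The search for other preserved concavity properties, carried out in \cite{IS,IST1,IST2,IST3,IST}, has used the following framework. A function $F:I\to[-\infty,\infty)$ is {\em admissible} on $I$ if it is strictly increasing, continuous in $(0,a)$, and $F(0)=-\infty$. Its inverse on $J_F:=F((0,a))$ is denoted by $f_F$. A function $u$ with values in $I$ is {\em $F$-concave} if $F(u)$ is concave. Of two concavity properties, the {\em stronger} is the one which implies the other. Set
$$
h(z):=(e^{\Delta}\one_{(0,\infty)})(z)=(4\pi)^{-\frac12}\int_{-\infty}^ze^{-\frac{w^2}{4}}\,dw .
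$$
{\em Hot-concavity} is $H_a$-concavity, where $H_a(r):=h^{-1}(r/a)$ if $a<\infty$ and $H_\infty:=\log$. The relevant condition on $F$ is
\begin{equation}
\tag{F}
F\in C^2((0,a)),\quad F'>0,\quad \lim_{r\to+0}F(r)=-\infty,\quad (\log f_F')'\mbox{ is concave in }J_F.
\end{equation}
The known results can be summarized as follows.

\begin{proposition}\label{P:known}
\begin{itemize}
\item[{\rm(1)}] For $n=1$, DHF preserves quasi-concavity.
\item[{\rm(2)}] Let $F\in C^2((0,a))$ be admissible. Then DHF in $\Omega$ preserves $F$-concavity if and only if {\rm(F)} holds.
\item[{\rm(3)}] An $F$-concavity preserved by DHF is weaker than $H_a$-concavity. It is stronger than log-concavity provided that $n\ge2$ or $F\in C^2((0,a))$.
\item[{\rm(4)}] Let $n\ge2$. If $F$-concavity is not stronger than log-concavity, then some $F$-concave datum loses quasi-concavity at some time.
\end{itemize}
\end{proposition}
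For (1) see \cite{An,IS}. Assertions (2)--(4) are the main theorems of Ishige, Salani, and Takatsu \cite[Theorems~1.5 and 1.6]{IST}. They have since been applied to Riemannian manifolds \cite{ITT} and adapted to $F$-convexity \cite{IPS}. The $C^2$ hypothesis in (2) and (3) is still present in \cite{IPS}. We address four questions which these results leave open.
\begin{itemize}
\item[({\bf Q1})] Can DHF preserve $F$-concavity for a non-smooth $F$?
\item[({\bf Q2})] Which concavity properties, not assumed to be $F$-concavities, does DHF preserve?
\item[({\bf Q3})] Do hot-concavity and log-concavity remain extremal among them?
\item[({\bf Q4})] Which data lead to the loss of quasi-concavity, and how long can the loss last?
\end{itemize}

To give a meaning to ({\bf Q2}) we have to say what a concavity is. Since DHF does not see null sets, we work with lower semicontinuous representatives. Let $\QQ_n$ be the set of lower semicontinuous quasi-concave functions $u:\R^n\to I$, that is, of those for which every set $\{u>r\}$ is open and convex.

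\begin{definition}\label{D:conc}
A set $\CC\subset\QQ_n$ is a {\em concavity} on $\R^n$ if the following conditions hold.
\begin{itemize}
\item[{\rm(C1)}] $r\one_K\in\CC$ for every $r\in I$ and every open convex set $K\subset\R^n$.
\item[{\rm(C2)}] $u\circ T\in\CC$ for every $u\in\CC$ and every invertible affine map $T$.
\item[{\rm(C3)}] $\min\{u,v\}\in\CC$ for all $u,v\in\CC$.
\item[{\rm(C4)}] If $u\in\QQ_n$ is the pointwise limit of a sequence in $\CC$, then $u\in\CC$.
\end{itemize}
It is {\em local} if, in addition,
\begin{itemize}
\item[{\rm(C5)}] a function $u\in\QQ_n$ belongs to $\CC$ whenever each point of $\R^n$ lies in an open ball $B$ such that $u\one_B\in\CC$.
\end{itemize}
It is {\em preserved by DHF in $\Omega$} if $e^{t\Delta_\Omega}\phi\in\CC$ for all $t>0$ and all bounded $\phi\in\CC$ vanishing outside $\Omega$.
\end{definition}

For every admissible $F$, the set $\CC_n[F]$ of $F$-concave members of $\QQ_n$ is a local concavity. An $F$-concave function $\phi$ agrees almost everywhere with $\phi\one_{{\rm int}\{\phi>0\}}\in\CC_n[F]$, so the preservation of $\CC_n[F]$ is exactly the preservation of $F$-concavity in the sense of \cite{IST}. Further local concavities are $\QQ_n$ itself and
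$$
\CC_n[b,F]:=\{u\in\QQ_n\,|\,(u-b)_+\mbox{ is $F$-concave}\},
$$
where $b\in[0,a)$ and $F$ is admissible on $[0,a-b)$. Definition~\ref{D:conc} also covers concavity with respect to a general mean (see Examples~\ref{E:mean} and \ref{E:F}). Our first theorem answers ({\bf Q1}), ({\bf Q3}), and, for local concavities, ({\bf Q2}).

\begin{theorem}\label{T:main}
Let $a\in(0,\infty]$ and let $\Omega$ be a convex domain in $\R^n$, $n\ge1$.
\begin{itemize}
\item[{\rm({\bf A1})}] Let $F$ be any admissible function on $I$. Then $F$-concavity is preserved by DHF in $\Omega$ if and only if {\rm(F)} holds. In particular, log-concavity is the weakest preserved $F$-concavity in every dimension.
\item[{\rm({\bf A2})}] A local concavity $\CC$ is preserved by DHF in $\Omega$ if and only if
\begin{itemize}
\item[{\rm(i)}] for $n\ge2$: $\CC=\CC_n[F]$, where $F$ is admissible on $I$ and satisfies {\rm(F)};
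\item[{\rm(ii)}] for $n=1$: $\CC=\QQ_1$ or $\CC=\CC_1[b,F]$, where $b\in[0,a)$ and $F$ is admissible on $[0,a-b)$ and satisfies {\rm(F)} there.
\end{itemize}
\item[{\rm({\bf A3})}] Let $\CC$ be any concavity preserved by DHF in $\Omega$. Then $\CC_n[H_a]\subset\CC$. If $n\ge2$, then also $\CC\subset\CC_n[\log]$. Thus, for $a=\infty$ and $n\ge2$, log-concavity is the only preserved concavity.
\end{itemize}
\end{theorem}

By ({\bf A2}), in one dimension the gap between log-concavity and quasi-concavity contains a chain of preserved concavities which are not $F$-concavities:
$$
\mbox{log-concavity}\subsetneq\CC_1[b,\log]\subsetneq\CC_1[b',\log]\subsetneq\mbox{quasi-concavity},\qquad 0<b<b'<a.
$$
Locality cannot be dropped from ({\bf A2}). For $a<\infty$ we construct a continuum of preserved nonlocal concavities (Theorem~\ref{T:nonlocal}). We do not classify the nonlocal ones beyond ({\bf A3}).

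Our second theorem concerns ({\bf Q4}).

\begin{theorem}\label{T:loss}
Let $n\ge2$.
\begin{itemize}
\item[{\rm(1)}] For every nonnegative $\phi\in L^\infty(\Omega)$, exactly one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $\phi$ agrees almost everywhere with a log-concave function;
\item[{\rm(ii)}] there are an open half-space $\Pi$ and $T>0$ such that $e^{t\Delta_\Omega}(\phi\one_\Pi)$ fails to be quasi-concave for every $t\in(0,T)$.
\end{itemize}
\item[{\rm(2)}] Let $F$ be admissible on $I$. If $F$-concavity is not stronger than log-concavity, then there is a bounded $F$-concave function $\phi$ on $\R^n$ such that $e^{t\Delta}\phi$ fails to be quasi-concave for every $t\in(0,\infty)$.
\end{itemize}
\end{theorem}

Assertion (1) turns Proposition~\ref{P:known}~(4) into a characterization of log-concave functions, reminiscent of Ibragimov's characterization by unimodality of convolutions \cite{Ib}. Assertion (2) extends \cite[Proposition~3.2]{IST} from small times to all times. The data in Theorem~\ref{T:loss} are in general discontinuous; a continuous datum, with loss at some time, is given in \cite[Theorem~5.2]{IST}.

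The necessity of (F) is proved in \cite{IST}, following Kolesnikov \cite{Kol}, by differentiating at $t=0$ the solution with datum $f_F$. This is not possible if $F$ is merely continuous, or if there is no $F$. We attach instead to a local concavity on $\R$ the function
$$
Q(r)=\sup\frac{v''(x)}{v'(x)^2}\in(-\infty,\infty],
$$
the supremum being taken over the smooth increasing pieces $v$ of its members with $v(x)=r$. Differentiation at $t=0$ can be applied to smooth test functions below $Q$. It shows that $Q''+4QQ'+2Q^3\le0$ in the viscosity sense, and this inequality produces $b$, $F$, and the regularity of $F$. Deriving a differential condition from invariance axioms is in the spirit of \cite{AGLM}. We take from \cite{IST} the blow-up from $\Omega$ to $\R^n$ and the idea of exploiting the Gaussian tail outside a half-space, and from \cite{BL} the product formula for DHF. Let us also mention that Ivanisvili \cite{Iv} characterized the $C^3$ functions of two variables which satisfy a Gaussian inequality of Pr\'ekopa--Leindler or Ehrhard type. There the inequality is required for arbitrary pairs of functions, and smoothness is assumed.

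Section~\ref{S:2} contains examples and elementary properties of concavities. Section~\ref{S:3} treats the disruption of quasi-concavity. Section~\ref{S:4} gives sufficient conditions and necessary conditions for preservation. Theorems~\ref{T:main} and \ref{T:loss} are proved in Section~\ref{S:5}, and nonlocal concavities are constructed in Section~\ref{S:6}. From Proposition~\ref{P:known} we use only assertion (1) and the ``if'' part of assertion (2), both in the whole space.

\section{Preliminaries}\label{S:2}
We have $h''(z)=-zh'(z)/2$ and, by l'H\^opital's rule, $h(z)=(2+o(1))|z|^{-1}h'(z)$ as $z\to-\infty$. Hence
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\frac{h(-R+2z/R)}{h(-R)}=e^z\quad\mbox{for }z\in\R.
\end{equation}
Let $(X_s)$ be the Brownian motion with generator $\Delta$, and $\E_x$ the expectation given $X_0=x$. Then
\begin{equation}\label{eq:BM}
(e^{t\Delta_\Omega}\phi)(x)=\E_x[\phi(X_t);\,X_s\in\Omega\mbox{ for all }s\in[0,t]].
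\end{equation}
If $\phi$ is bounded with values in $I$, then $e^{t\Delta_\Omega}\phi$ is lower semicontinuous on $\R^n$ with values in $I$. Recall also that $e^{t\Delta}\phi\to\phi$ almost everywhere as $t\to+0$.

\begin{example}\label{E:mean}{\rm (Means)}
By a {\em mean} we understand a function $M:I\times I\times(0,1)\to I$ such that $M(r,s;\lambda)$ is nondecreasing and lower semicontinuous in $(r,s)$, $M(r,r;\lambda)=r$, and $M(r,s;\lambda)=0$ if $rs=0$. A function $u$ is {\em $M$-concave} if
$$
u((1-\lambda)x+\lambda y)\ge M(u(x),u(y);\lambda)\quad\mbox{for all }x,y\in\R^n,\ \lambda\in(0,1).
$$
The $M$-concave members of $\QQ_n$ form a concavity. Indeed, {\rm(C1)} and {\rm(C2)} are clear, {\rm(C3)} follows from monotonicity, and {\rm(C4)} from lower semicontinuity.
\end{example}

\begin{example}\label{E:F}{\rm ($F$-concavity above a level)}
The class $\CC_n[b,F]$ is given by the mean
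$$
M_{b,F}(r,s;\lambda):=\left\{
\begin{array}{ll}
b+f_F\big((1-\lambda)F(r-b)+\lambda F(s-b)\big) & \mbox{if }r,s>b,\\
\min\{r,s\} & \mbox{otherwise}.
\end{array}\right.
$$
It is local, since a locally concave function on the open convex set $\{u>b\}$ is concave. We have $\CC_n[0,F]=\CC_n[F]$, and we write $M_F:=M_{0,F}$. The class $\QQ_n$ is given by the mean $\min\{r,s\}$.
\end{example}

Let $\CC$ be a concavity. By (C1), (C3), and (C4), we have $u\one_K\in\CC$ whenever $u\in\CC$ and $K$ is open and convex. For the same reason, $u\in\QQ_n$ belongs to $\CC$ if and only if $\min\{u,r\}\in\CC$ for all $r\in I$. So an inclusion between concavities need only be checked on bounded functions. We use these facts without further comment. Set
$$
\CC^1:=\{v\in\QQ_1\,|\,\mbox{the function $x\mapsto v(x_1)$ belongs to }\CC\}.
$$

\begin{lemma}\label{L:trace}
Let $\CC$ be a concavity on $\R^n$.
\begin{itemize}
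\item[{\rm(1)}] $\CC^1$ is a concavity on $\R$. It is local if $\CC$ is local, and it is preserved by DHF in $\R$ if $\CC$ is preserved by DHF in $\R^n$.
\item[{\rm(2)}] The restriction of a continuous $u\in\CC$ to any line belongs to $\CC^1$.
\item[{\rm(3)}] Let $w\in\CC^1$ be continuous and nondecreasing on an interval $J$. Let $K$ be open and convex, and let $\ell_k$ $(k\ge1)$ be affine functions. If every $\ell_k$ and $\psi:=\inf_k\ell_k$ map $K$ into $J$, then $w(\psi)\one_K\in\CC$.
\item[{\rm(4)}] Let $F$ be admissible on $I$ with $\lim_{r\to+0}F(r)=-\infty$. If $f_F(\min\{\cdot,c\})\in\CC^1$ for all $c\in J_F$, then $\CC_n[F]\subset\CC$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Assertion (1) follows from the definitions, because the heat flow of a function of $x_1$ is its one-dimensional heat flow. In (2) we may assume by (C2) that the line is the $x_1$-axis, and then $u(x_1,0)=\lim_{k\to\infty}u(x_1,x'/k)$.

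In (3) we have $w\circ\ell_k\in\CC$, by (C2) if $\ell_k$ is not constant and by (C1) otherwise. Thus $w(\min_{k\le m}\ell_k)\one_K=\min_{k\le m}(w\circ\ell_k)\one_K\in\CC$. As $m\to\infty$ these functions converge to $w(\psi)\one_K$. This limit lies in $\QQ_n$, since $\psi$ is concave, hence continuous, in $K$.

For (4), let $u\in\CC_n[F]$ and $K:=\{u>0\}$. The concave function $F(u)$ is an infimum of countably many affine functions in $K$. Assertion (3) with $J=\R$ gives $\min\{u,f_F(c)\}\in\CC$ for all $c\in J_F$, so that $u\in\CC$. $\Box$

\begin{lemma}\label{L:back}
Let $M$ be a mean and let $u\in\QQ_n$ be bounded. If $e^{t\Delta}u$ is $M$-concave for all $t>0$, then $u$ is $M$-concave.
\end{lemma}
{\bf Proof.}
Let $z=(1-\lambda)x+\lambda y$. The open convex set $\{u>u(z)\}$ does not contain $z$. Hence there is a unit vector $\nu$ such that $u(z+\xi)\le u(z)$ whenever $\langle\xi,\nu\rangle\ge0$. In this half-space choose $\xi_k\to0$ such that $e^{t\Delta}u\to u$ at $x+\xi_k$, $y+\xi_k$, and $z+\xi_k$ as $t\to+0$. Then
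$$
u(z)\ge u(z+\xi_k)\ge M(u(x+\xi_k),u(y+\xi_k);\lambda).
$$
Since $u$ and $M$ are lower semicontinuous and $M$ is nondecreasing, the lower limit of the right-hand side is at least $M(u(x),u(y);\lambda)$. $\Box$

\section{Disruption of quasi-concavity}\label{S:3}
Both results of this section rest on the following consequence of \eqref{eq:tail}.

\begin{lemma}\label{L:three}
Let $\lambda\in(0,1)$ and let $r_0,r_1,r_\lambda\ge0$ satisfy $r_\lambda<r_0^{1-\lambda}r_1^\lambda$. Then there are functions $s_0(R)$, $s_1(R)$, and $s_\lambda(R)=(1-\lambda)s_0(R)+\lambda s_1(R)$, tending to $-\infty$ as $R\to\infty$, such that
$$
\lim_{R\to\infty}\frac{r_\lambda h(s_\lambda(R))}{h(-R)}<1=\lim_{R\to\infty}\frac{r_ih(s_i(R))}{h(-R)}\quad\mbox{for }i=0,1.
$$
\end{lemma}
{\bf Proof.}
Take $s_i(R):=-R-2R^{-1}\log r_i$ for $i=0,1$ and apply \eqref{eq:tail}. The first limit equals $r_\lambda/(r_0^{1-\lambda}r_1^\lambda)$. $\Box$

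\subsection{Immediate disruption in convex domains}
\begin{proposition}\label{P:immediate}
Let $n\ge2$ and let $\phi\in L^\infty(\Omega)$ be nonnegative. If property {\rm(i)} of Theorem~{\rm\ref{T:loss}~(1)} fails, then property {\rm(ii)} holds.
\end{proposition}
{\bf Proof.}
{\bf Step 1}: Let $E$ be the set of Lebesgue points of $\phi$ in $\Omega$, with $\phi$ given its Lebesgue values on $E$. We claim that there are $\xi_0,\xi_1\in E$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:bad}
\xi_\lambda:=(1-\lambda)\xi_0+\lambda\xi_1\in E,\qquad \phi(\xi_\lambda)<\phi(\xi_0)^{1-\lambda}\phi(\xi_1)^\lambda.
\end{equation}
Suppose not. The functions $\phi_*:=\phi\one_E$ and $\phi^*:=\phi_*+\|\phi\|_{L^\infty}\one_{\Omega\setminus E}$ agree with $\phi$ almost everywhere and satisfy
$$
\phi^*((1-\lambda)x+\lambda y)\ge\phi_*(x)^{1-\lambda}\phi_*(y)^\lambda\quad\mbox{for all }x,y\in\R^n,\ \lambda\in(0,1).
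$$
The Pr\'ekopa--Leindler inequality (see \cite{BL}) states that nonnegative measurable functions with $g((1-\lambda)x+\lambda y)\ge g_0(x)^{1-\lambda}g_1(y)^\lambda$ for all $x,y$ satisfy $\int g\ge(\int g_0)^{1-\lambda}(\int g_1)^\lambda$. Applying it to the products of $\phi^*$ and $\phi_*$ with translates of the Gauss kernel, we see that $e^{t\Delta}\phi$ is log-concave. Then $\liminf_{t\to+0}e^{t\Delta}\phi$ is log-concave and agrees with $\phi$ almost everywhere, a contradiction.
\vspace{3pt}

\noindent{\bf Step 2}: By \eqref{eq:bad} and Lemma~\ref{L:three} with $R$ large, we can fix $s_0$, $s_1$, and $s_\lambda=(1-\lambda)s_0+\lambda s_1$ such that
\begin{equation}\label{eq:bad2}
\phi(\xi_\lambda)h(s_\lambda)<\min\{\phi(\xi_0)h(s_0),\phi(\xi_1)h(s_1)\}.
\end{equation}
As $n\ge2$, there is a unit vector $\nu$ orthogonal to $\xi_1-\xi_0$. Set $\Pi:=\{x\,|\,\langle x-\xi_0,\nu\rangle>0\}$ and $y_i(t):=\xi_i+\sqrt t\,s_i\nu$ for $i\in\{0,1,\lambda\}$. Each $\xi_i$ is a Lebesgue point lying on $\partial\Pi$, so
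$$
e^{t\Delta}(\phi\one_\Pi)(y_i(t))=(4\pi)^{-\frac n2}\int_{\langle y,\nu\rangle>0}e^{-\frac{|y-s_i\nu|^2}{4}}\phi(\xi_i+\sqrt t\,y)\,dy\to\phi(\xi_i)h(s_i)
$$
as $t\to+0$. The probability that $X$, started at $y_i(t)$, leaves $\Omega$ by time $t$ tends to zero. By \eqref{eq:BM}, the same limits therefore hold for $e^{t\Delta_\Omega}(\phi\one_\Pi)$. Since $y_\lambda(t)=(1-\lambda)y_0(t)+\lambda y_1(t)$, inequality \eqref{eq:bad2} excludes quasi-concavity for all small $t>0$. $\Box$

\subsection{Permanent disruption in $\R^n$}
We now place a copy of one profile, which is not log-concave, on longer and longer edges of an unbounded convex polygon.

\begin{proposition}\label{P:permanent}
Let $n\ge2$ and let $F$ be admissible on $I$. If $\log f_F$ is not concave in $J_F$, then there is a bounded $\phi\in\CC_n[F]$ such that $e^{t\Delta}\phi$ fails to be quasi-concave for every $t>0$.
\end{proposition}
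{\bf Proof.}
It is enough to treat $n=2$, since $\phi$ may be taken independent of the other variables. Choose $[z_0,z_1]\subset J_F$ such that
$$
\varphi(s):=f_F(z_0+(z_1-z_0)s)\one_{(0,1)}(s)
$$
is not log-concave in $(0,1)$. As $\varphi$ is continuous there, $e^{\tau\Delta}\varphi$ is not log-concave for any sufficiently small $\tau>0$.
\vspace{3pt}

\noindent{\bf Step 1}: Let $P$ be the interior of the convex hull of the points $p_j:=(j,j^2)$, $j\in{\mathbb Z}$. The function
$$
\psi(x):=\inf_{k\in{\mathbb Z}}(x_2-4kx_1+4k^2)=x_2-x_1^2+{\rm dist}(x_1,2{\mathbb Z})^2
$$
is concave and continuous in $\R^2$, and nonnegative in $P$. Along the edge $[p_{2k},p_{2k+1}]$ of $P$,
$$
\psi((1-s)p_{2k}+sp_{2k+1})=s(1-s)+s^2=s\quad\mbox{for }s\in[0,1].
$$
Define $\phi:=f_F(z_0+(z_1-z_0)\min\{\psi,1\})$ in $P$ and $\phi:=0$ elsewhere. Then $\phi$ is a bounded member of $\CC_2[F]$.
\vspace{3pt}

\noindent{\bf Step 2}: Fix $t>0$. Choose $k$ such that $L:=|p_{2k+1}-p_{2k}|$ is so large that $v(w):=(e^{tL^{-2}\Delta}\varphi)(w/L)$ is not log-concave. Take orthonormal coordinates $(w,z)$ in which $p_{2k}=(0,0)$, $p_{2k+1}=(L,0)$, and $P\subset\{z>0\}$. As $z\to+0$ we have $\phi(w,z)\to\varphi(w/L)$ for $w\ne0,L$, and hence $(e^{t\Delta}\phi(\cdot,z))(w)\to v(w)$ for every $w$. Now $u:=e^{t\Delta}\phi$ satisfies
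$$
\frac{u(w,\sqrt t\,s)}{h(s)}=\int_0^\infty\big(e^{t\Delta}\phi(\cdot,\sqrt t\,z)\big)(w)\,\frac{h'(s-z)}{h(s)}\,dz .
$$
The probability density $h'(s-z)/h(s)$ on $(0,\infty)$ gives mass $h(s-\delta)/h(s)$ to $(\delta,\infty)$. For every $\delta>0$ this tends to zero as $s\to-\infty$. Therefore
$$
\lim_{s\to-\infty}\frac{u(w,\sqrt t\,s)}{h(s)}=v(w).
$$
Pick $w_0$, $w_1$, and $w_\lambda=(1-\lambda)w_0+\lambda w_1$ with $v(w_\lambda)<v(w_0)^{1-\lambda}v(w_1)^\lambda$. Lemma~\ref{L:three} with $r_i=v(w_i)$ gives
$$
u(w_\lambda,\sqrt t\,s_\lambda(R))<\min_{i=0,1}u(w_i,\sqrt t\,s_i(R))
$$
for large $R$. Thus $u$ is not quasi-concave. $\Box$

\section{Preservation of concavities}\label{S:4}
\subsection{Sufficient conditions}
Fix $t>0$. Set $D_k:=\{j2^{-k}t\,|\,j=0,\dots,2^k\}$ and $D:=\bigcup_kD_k$. Given open convex sets $K_s$, $s\in[0,t]$, and a bounded $\phi\ge0$, define
\begin{equation}\label{eq:product}
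(P_k\phi)(x):=\E_x[\phi(X_t);\,X_s\in K_s\mbox{ for all }s\in D_k].
\end{equation}
By the Markov property, $P_k\phi$ is obtained from $\phi$ by alternately multiplying by a function $\one_{K_s}$ and applying $e^{2^{-k}t\Delta}$. Hence, if $\CC$ is preserved by DHF in $\R^n$ and $\phi\in\CC$, then $P_k\phi\in\CC$. As $k\to\infty$, $P_k\phi$ decreases to the expression \eqref{eq:product} with $D$ in place of $D_k$.

\begin{proposition}\label{P:transfer}
A concavity $\CC$ is preserved by DHF in $\Omega$ if and only if it is preserved by DHF in $\R^n$.
\end{proposition}
{\bf Proof.}
Assume preservation in $\R^n$ and take $K_s=\Omega$. There is a supporting hyperplane at each point of $\partial\Omega$. By the strong Markov property, almost every path which reaches $\partial\Omega$ before time $t$ enters $\R^n\setminus\overline\Omega$ before time $t$, and so lies outside $\Omega$ at some time in $D$. As $0,t\in D$, formula \eqref{eq:BM} gives $P_k\phi\to e^{t\Delta_\Omega}\phi$ pointwise, and (C4) applies.

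Conversely, assume preservation in $\Omega$. We may suppose that $0\in\Omega$. For bounded $\phi\in\CC$, the function
$$
x\mapsto\big(e^{k^{-2}t\Delta_\Omega}[\phi(k\,\cdot)\one_\Omega]\big)(x/k)=\big(e^{t\Delta_{k\Omega}}[\phi\one_{k\Omega}]\big)(x)
$$
belongs to $\CC$. By \eqref{eq:BM} it converges pointwise to $e^{t\Delta}\phi$ as $k\to\infty$. Hence $e^{t\Delta}\phi\in\CC$. $\Box$

\begin{proposition}\label{P:level}
Let $b\in[0,a)$. Let $F$ be admissible on $[0,a-b)$ and satisfy {\rm(F)} there. Then $\CC_1[b,F]$ is preserved by DHF in $\R$.
\end{proposition}
{\bf Proof.}
Let $\phi\in\CC_1[b,F]$ be bounded, and set $u(\cdot,s):=e^{s\Delta}\phi$ and $u(\cdot,0):=\phi$. By Proposition~\ref{P:known}~(1), $u(\cdot,s)\in\QQ_1$ for all $s\ge0$. Fix $t>0$ and use \eqref{eq:product} with the open intervals
$$
K_s:=\{x\in\R\,|\,u(x,t-s)>b\}.
$$
By Proposition~\ref{P:known}~(2), each function $P_k[(\phi-b)_+]$ is $F$-concave. It remains to show that their limit $W$ is $(u(\cdot,t)-b)_+$.

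Both functions vanish outside $K_0$. Let $X_0=x\in K_0$ and set $N_s:=u(X_s,t-s)-b$. This is a bounded martingale with $N_0>0$. Its paths are almost surely continuous on $[0,t]$, because $\phi$ has at most countably many discontinuities. Put $m:=\min_{[0,t]}N$. Since $W(x)=\E_x[N_t;\,N_s>0\mbox{ for all }s\in D]$, we have
$$
\E_x[N_t;\,m>0]\le W(x)\le\E_x[N_t;\,m\ge0].
$$
For $\varepsilon\ge0$, stopping $N$ when it first reaches $-\varepsilon$ gives
$$
N_0+\varepsilon=\E_x[N_t+\varepsilon;\,m>-\varepsilon].
$$
The case $\varepsilon=0$ shows that $W(x)\ge N_0$. The case $\varepsilon>0$ shows that $W(x)\le N_0+\varepsilon$. Hence $W(x)=N_0=u(x,t)-b$. $\Box$

\subsection{Necessary conditions}
The aim of this subsection is the converse of Proposition~\ref{P:level}.

\begin{proposition}\label{P:1D}
Let $\CC$ be a local concavity on $\R$ which is preserved by DHF in $\R$. Then either $\CC=\QQ_1$, or $\CC=\CC_1[b,F]$ with $b$ and $F$ as in Proposition~{\rm\ref{P:level}}.
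\end{proposition}

We fix such a $\CC$ for the rest of the section. An {\em arc} is a smooth function $v:B\to(0,a)$ on an open interval $B$ such that $v'>0$. We say that it {\em lies in} $\CC$ if $v\one_B\in\CC$. Define $q_v$ on $v(B)$ by
$$
q_v(v(x)):=\frac{v''(x)}{v'(x)^2}.
$$
If $\psi$ is smooth and $\psi'>0$, then at the level $r=v(\psi(x))$ the chain rule gives
\begin{equation}\label{eq:chain}
q_{v\circ\psi}(r)=q_v(r)+\frac{\psi''(x)}{v'(\psi(x))\psi'(x)^2}.
\end{equation}
For $r\in(0,a)$, set
$$
Q(r):=\sup\{q_v(r)\,|\,v\mbox{ is an arc lying in $\CC$ and taking the value }r\}.
$$
For every $\rho\in(0,a)$, the arc $\rho h=e^{\Delta}(\rho\one_{(0,\infty)})$ lies in $\CC$. Thus $Q(\rho h(z))\ge-z/(2\rho h'(z))$ for $z\in\R$. It follows that $Q$ takes values in $(-\infty,\infty]$ and
\begin{equation}\label{eq:Q0}
\lim_{r\to+0}Q(r)=\infty.
\end{equation}
Being a supremum of continuous functions defined on open sets, $Q$ is lower semicontinuous. The next lemma is the step that requires locality.

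\begin{lemma}\label{L:arc}
An arc $v:B\to(0,a)$ lies in $\CC$ if and only if $q_v\le Q$ in $v(B)$.
\end{lemma}
{\bf Proof.}
Necessity is the definition of $Q$. For sufficiency, assume first that $q_v<Q$ in $v(B)$. Let $x_0\in B$ and $r_0:=v(x_0)$. Choose an arc $w:J\to(0,a)$ lying in $\CC$ with $q_w(r_0)>q_v(r_0)$. Near $x_0$ we have $v=w\circ\psi$ with $\psi:=w^{-1}\circ v$, and $\psi''(x_0)<0$ by \eqref{eq:chain}. If $K\ni x_0$ is a small enough open interval, then $\psi$ is concave in $K$ and its tangent lines at points of $K$ map $K$ into $J$. Lemma~\ref{L:trace}~(3), applied to the tangent lines at rational points, gives $v\one_K\in\CC$. By (C5), $v\one_{B'}\in\CC$ for every open interval $B'\Subset B$. By (C4), $v$ lies in $\CC$.

Now assume only that $q_v\le Q$, and let $B'\Subset B$. For small $\varepsilon>0$, the function $v_\varepsilon(x):=v(x-\varepsilon x^2)$ is an arc on $B'$, and $q_{v_\varepsilon}<q_v\le Q$ by \eqref{eq:chain}. So $v_\varepsilon\one_{B'}\in\CC$. We let $\varepsilon\to+0$ and then let $B'$ increase to $B$. $\Box$
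\vspace{5pt}

A smooth function $q$ {\em touches $W$ from below} at $r_0$ if $q\le W$ near $r_0$ and $q(r_0)=W(r_0)$.

\begin{lemma}\label{L:visc}
If $q$ touches $Q$ from below at $r_0$, then $q''+4qq'+2q^3\le0$ at $r_0$.
\end{lemma}
{\bf Proof.}
Solve $v''=q(v)(v')^2$, $v(0)=r_0$, $v'(0)=1$. On a small interval $B\ni0$ the solution is a bounded arc with $q_v=q\le Q$, so it lies in $\CC$ by Lemma~\ref{L:arc}. Set $u(\cdot,t):=e^{t\Delta}(v\one_B)\in\CC$. Then $u$ is smooth in $B\times[0,\infty)$, and $u_x>0$ near $(0,0)$. We take the value of $u$ as an independent variable, as in Crocco's transformation, and define smooth functions $p$ and $\omega$ near $(r_0,0)$ by
$$
p(u(x,t),t):=u_x(x,t),\qquad \omega:=p_r/p.
$$
Then $u_t=u_{xx}=pp_r$, so that $\omega(\cdot,t)=q_{u(\cdot,t)}$. Computing $u_{xt}$ in two ways, we get $p_t+pp_r^2=p(pp_r)_r$, that is, $p_t=p^2p_{rr}$. Consequently
$$
\omega_t=(pp_{rr})_r=\big(p^2(\omega_r+\omega^2)\big)_r=p^2(\omega_{rr}+4\omega\omega_r+2\omega^3).
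$$
For small $t>0$, the restriction of $u(\cdot,t)$ to a small fixed interval around $0$ is an arc lying in $\CC$ and taking the value $r_0$. Therefore $\omega(r_0,t)\le Q(r_0)=\omega(r_0,0)$, and $\omega_t(r_0,0)\le0$. Since $\omega(\cdot,0)=q$, this is the assertion. $\Box$
\vspace{5pt}

The regularity of $Q$ now follows from a standard barrier argument, which we apply to truncations of $Q$.

\begin{lemma}\label{L:reg}
The map $Q:(0,a)\to(-\infty,\infty]$ is continuous. In the open set $U:=\{Q<\infty\}$ it is locally semiconcave, and
\begin{equation}\label{eq:ODI}
Q''+4QQ'+2Q^3\le0\quad\mbox{in the sense of measures}.
\end{equation}
\end{lemma}
{\bf Proof.}
Let $J\Subset(0,a)$ be an open interval and $m\in\R$. The function $W:=\min\{Q,m\}$ is bounded and lower semicontinuous in $J$. Let $q$ touch $W$ from below at $r\in J$. If $W(r)=m$, then $q$ has a local maximum at $r$. Otherwise $q$ touches $Q$ from below, and Lemma~\ref{L:visc} applies. In both cases
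\begin{equation}\label{eq:test}
q''(r)\le A(1+|q'(r)|),
\end{equation}
where $A>0$ depends only on $\sup_J|W|$.

Given $\delta>0$, set $\eta(s):=L(1-e^{-2As})$, with $L$ so large that $\eta'>1$ in $[0,\delta]$ and $\eta(\delta)>\sup_JW-\inf_JW$. Let $[y-\delta,y+\delta]\subset J$. The function $r\mapsto W(r)+\eta(|r-y|)$ attains its minimum over this interval, and not at an endpoint. At a minimum point $r\ne y$, a function $q={\rm const}-\eta(|\cdot-y|)$ would touch $W$ from below with $q''=2A|q'|$ and $|q'|>1$, contrary to \eqref{eq:test}. So the minimum is at $y$, and
$$
W(r)\ge W(y)-2AL|r-y|\quad\mbox{for }|r-y|\le\delta.
$$
Exchanging $r$ and $y$, we see that $W$ is locally Lipschitz in $J$.

On a compact subinterval, the right-hand side of \eqref{eq:test} is therefore bounded by a constant $C$ independent of $q$. The continuous function $W-Cr^2/2$ cannot be touched from below there by a function with positive second derivative, so it is concave. As $J$ and $m$ are arbitrary, the continuity and the semiconcavity of $Q$ follow.

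In particular, $Q''$ is a measure in $U$ with nonpositive singular part. At almost every $r_0\in U$, the function $Q$ has a second order Taylor expansion whose second derivative is the density of $Q''$. This Taylor polynomial minus $\varepsilon(r-r_0)^2$ touches $Q$ from below at $r_0$. Applying Lemma~\ref{L:visc} and letting $\varepsilon\to+0$, we obtain \eqref{eq:ODI}. $\Box$

\begin{lemma}\label{L:F}
If $U\ne\emptyset$, then $U=(b,a)$ for some $b\in[0,a)$. Moreover, there is an admissible function $F$ on $[0,a-b)$ which satisfies {\rm(F)} there and
$$
Q(r)=-F''(r-b)/F'(r-b)\quad\mbox{for }r\in(b,a).
$$
\end{lemma}
{\bf Proof.}
Let $(b,\beta)$ be a component of $U$. On it, let $p>0$ solve $p'=Qp$, and let $G$ be a primitive of $1/p$. Then $G\in C^2$, $G'>0$, and $G''/G'=-Q$. Set $f:=G^{-1}$ and $g:=(\log f')'$. We have
\begin{equation}\label{eq:g}
f'=p(f),\qquad g=p'(f)=Q(f)f'.
\end{equation}
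Thus $g$ is locally Lipschitz, and $g'=(pp'')(f)$ almost everywhere. By \eqref{eq:ODI},
$$
(pp'')'=\big(p^2(Q'+Q^2)\big)'=p^2(Q''+4QQ'+2Q^3)\le0
$$
in the sense of measures. Hence $g$ is concave.

Suppose that $\beta<a$. Then $Q(r)\to\infty$ as $r\to\beta-0$, by continuity. So $p$ is increasing near $\beta$, $1/p$ is bounded there, and $G(\beta-0)<\infty$. A concave function is bounded above near a finite endpoint of its domain. Hence $Q=g(G)/p$ is bounded above near $\beta$, a contradiction. Thus every component has right endpoint $a$, and $U=(b,a)$.

Next, $Q(r)\to\infty$ as $r\to b+0$, by continuity if $b>0$ and by \eqref{eq:Q0} if $b=0$. Suppose that $G(b+0)>-\infty$. Near this endpoint $g$ is positive by \eqref{eq:g} and bounded above by concavity. Then $\log f'$ is bounded there, and so is $Q(f)=g/f'$, again a contradiction. Therefore $G(b+0)=-\infty$, and $F:=G(b+\cdot)$ with $F(0):=-\infty$ has the required properties. $\Box$
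\vspace{5pt}

\noindent{\bf Proof of Proposition~\ref{P:1D}.}
Set $\DD:=\QQ_1$ if $U=\emptyset$. Otherwise set $\DD:=\CC_1[b,F]$, with $b$ and $F$ from Lemma~\ref{L:F}. In the latter case every smooth $v$ with values in $I$ satisfies
\begin{equation}\label{eq:Fv}
(F(v-b))''=F'(v-b)\big(v''-Q(v)(v')^2\big)\quad\mbox{in }\{v>b\}.
\end{equation}

\noindent{\bf Step 1}: We show that $\CC\subset\DD$. We may assume that $U\ne\emptyset$. Let $\phi\in\CC$ be bounded and $v:=e^{t\Delta}\phi\in\CC$, where $t>0$. Near a point at which $v>b$ and $v'\ne0$, either $v$ or its reflection is an arc lying in $\CC$. So \eqref{eq:Fv} is nonpositive at such points and, by continuity, at their limit points in $\{v>b\}$. Near the remaining points of $\{v>b\}$, the function $v$ is constant. Hence $F(v-b)$ is concave in the interval $\{v>b\}$, that is, $v\in\DD$. Lemma~\ref{L:back} gives $\phi\in\DD$.
\vspace{3pt}

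\noindent{\bf Step 2}: We show that $\DD\subset\CC$. Let $\phi\in\DD$ be bounded. By quasi-concavity,
$$
\phi=\min\{\phi_+,\phi_-\},\qquad \phi_+(x):=\sup_{y\le x}\phi(y),\quad\phi_-(x):=\sup_{y\ge x}\phi(y).
$$
The functions $\phi_\pm$ are monotone and lower semicontinuous. If $M$ is the mean defining $\DD$, then
$$
\phi_+((1-\lambda)x+\lambda y)\ge M(\phi(x'),\phi(y');\lambda)\quad\mbox{for all }x'\le x,\ y'\le y.
$$
The lower semicontinuity of $M$ gives $\phi_+\in\DD$, and likewise $\phi_-\in\DD$. By (C1)--(C3) we may thus assume that $\phi$ is nondecreasing and not constant.

Then $v^t:=e^{t\Delta}\phi$ is an arc on $\R$. We have $q_{v^t}\le Q$ at levels in $U$ by Proposition~\ref{P:level} and \eqref{eq:Fv}, and at all other levels because $Q=\infty$ there. So $v^t\in\CC$ by Lemma~\ref{L:arc}. Since $\phi$ is left continuous, $v^t(x-t^{1/4})\to\phi(x)$ for every $x$ as $t\to+0$. By (C2) and (C4), $\phi\in\CC$. $\Box$

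\section{Main theorems}\label{S:5}
{\bf Proof of Theorem~\ref{T:loss}.}
If $\phi$ is log-concave, then so is $\phi\one_\Pi$, and so is $e^{t\Delta_\Omega}(\phi\one_\Pi)$ by \cite{BL}. Together with Proposition~\ref{P:immediate}, this proves (1). If $\log f_F$ is concave, then every $F$-concave function $u$ is log-concave, because $\log u=(\log f_F)(F(u))$ in $\{u>0\}$. Hence (2) follows from Proposition~\ref{P:permanent}. $\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T:main}.}
By Proposition~\ref{P:transfer} we may assume that $\Omega=\R^n$. The ``if'' parts of ({\bf A1}) and ({\bf A2}) follow from Proposition~\ref{P:known}~(1), (2) and Proposition~\ref{P:level}.
\vspace{3pt}

\noindent{\bf Step 1}: We prove ({\bf A3}). By Lemma~\ref{L:trace}~(1), $\rho h=e^\Delta(\rho\one_{(0,\infty)})\in\CC^1$ for all $\rho\in I$. If $a<\infty$, letting $\rho\to a$ gives $ah\in\CC^1$. If $a=\infty$, then \eqref{eq:tail}, (C2), and (C4) show that the exponential function belongs to $\CC^1$. In both cases $f_{H_a}\in\CC^1$, and Lemma~\ref{L:trace}~(4) yields $\CC_n[H_a]\subset\CC$.

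Let $n\ge2$ and let $\phi\in\CC$ be bounded. For every open half-space $\Pi$ and every $t>0$, the function $e^{t\Delta}(\phi\one_\Pi)$ belongs to $\CC$, and so is quasi-concave. By Proposition~\ref{P:immediate}, $\phi$ agrees almost everywhere with a log-concave function. Then $e^{t\Delta}\phi$ is log-concave for all $t>0$, and $\phi\in\CC_n[\log]$ by Lemma~\ref{L:back}.
\vspace{3pt}

\noindent{\bf Step 2}: We prove the ``only if'' part of ({\bf A2}). For $n=1$ it is Proposition~\ref{P:1D}. Let $n\ge2$. By Lemma~\ref{L:trace}~(1), Proposition~\ref{P:1D} applies to $\CC^1$. The classes $\QQ_1$ and $\CC_1[b,F]$ with $b>0$ contain the step function
\begin{equation}\label{eq:step}
\varepsilon(1+\one_{(0,\infty)})\quad\mbox{for small }\varepsilon>0,
\end{equation}
which is not log-concave. By Step 1, therefore, $\CC^1=\CC_1[F]$ for some $F$ satisfying (F). Lemma~\ref{L:trace}~(4) gives $\CC_n[F]\subset\CC$. Conversely, if $\phi\in\CC$ is bounded, then $e^{t\Delta}\phi$ is $F$-concave on every line by Lemma~\ref{L:trace}~(2). Hence $\phi\in\CC_n[F]$ by Lemma~\ref{L:back}.
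\vspace{3pt}

\noindent{\bf Step 3}: We complete the proof of ({\bf A1}). Let $F$ be admissible and let $\CC=\CC_n[F]$ be preserved. Proposition~\ref{P:1D} applies to $\CC^1=\CC_1[F]$. This class does not contain \eqref{eq:step}, since a positive $F$-concave function on $\R$ is continuous. Hence $\CC_1[F]=\CC_1[G]$ for some admissible $G$ satisfying (F). Testing this identity on $f_G\one_{J_G}$ and $f_F\one_{J_F}$, we find that the increasing function $F\circ f_G$ and its inverse $G\circ f_F$ are both concave. So $F=AG+B$ with $A>0$ and $B\in\R$, and $F$ satisfies (F).

Finally, (F) implies that $\CC_2[F]$ is preserved by DHF in $\R^2$, so that $\CC_2[F]\subset\CC_2[\log]$ by Step 1. Thus $\log f_F$ is concave, and $F$-concavity is stronger than log-concavity in every dimension. $\Box$

\begin{remark}
Since $F''=-(\log f_F')'(F)\,(F')^2$, the second derivative of a preserved $F$ is locally Lipschitz. It need not be differentiable. Indeed, set
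$$
f(z):=\int_{-\infty}^z\exp\Big(\int_0^w\min\{1,1-s\}\,ds\Big)\,dw.
$$
Then $F:=f^{-1}$ satisfies {\rm(F)} with $a=f(\infty)$, and $F'''$ does not exist at $f(0)$.
\end{remark}

\section{Further study: nonlocal concavities}\label{S:6}
We use Ehrhard's inequality \cite{Eh} in the form proved by Borell \cite{Bo}, which requires no convexity. Let $\mu$ be the centered Gaussian measure on $\R^{n+1}$ with covariance twice the identity. If $A_0$, $A_1$ are open sets with measures in $(0,1)$ and $\lambda\in(0,1)$, then
\begin{equation}\label{eq:Eh}
\mu((1-\lambda)A_0+\lambda A_1)\ge h\big((1-\lambda)h^{-1}(\mu(A_0))+\lambda h^{-1}(\mu(A_1))\big).
\end{equation}

\begin{theorem}\label{T:nonlocal}
Let $a<\infty$ and $n\ge1$. For $\kappa\in(0,1)$, let $\DD_\kappa$ be the concavity on $\R^n$ given by the mean $\max\{M_{\log},\kappa M_{H_a}\}$. Then $\DD_\kappa$ is preserved by DHF in every convex domain. The concavities $\DD_\kappa$ are pairwise distinct and not local. In particular, none of them is an $F$-concavity.
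\end{theorem}
{\bf Proof.}
{\bf Step 1}: Let $\phi\in\DD_\kappa$ with $\phi\not\equiv0$, and set $u:=e^{t\Delta}\phi$. Then $u$ is log-concave. Given $\xi_0,\xi_1\in\R^n$ and $\xi_\lambda:=(1-\lambda)\xi_0+\lambda\xi_1$, consider the open sets
$$
A_i:=\{(y,s)\in\R^n\times\R\,|\,ah(s)<\phi(\xi_i+\sqrt t\,y)\},\qquad i=0,1.
$$
They satisfy $\mu(A_i)=u(\xi_i)/a$. Since $\phi\in\DD_\kappa$,
$$
(1-\lambda)A_0+\lambda A_1\subset\{(y,s)\,|\,\kappa ah(s)<\phi(\xi_\lambda+\sqrt t\,y)\},
$$
and the last set has measure at most $u(\xi_\lambda)/(\kappa a)$. By \eqref{eq:Eh},
$$
u(\xi_\lambda)\ge\kappa M_{H_a}(u(\xi_0),u(\xi_1);\lambda).
$$
Thus $u\in\DD_\kappa$. Proposition~\ref{P:transfer} gives the preservation in every convex domain.
\vspace{3pt}

\noindent{\bf Step 2}: Set $v(z):=\frac a2\min\{e^z,1\}$. The function $x\mapsto v(x_1)$ is log-concave, positive, and continuous. Every point lies in a ball $B$ on which its infimum is at least $\kappa$ times its supremum, and then $v(x_1)\one_B\in\DD_\kappa$. On the other hand, let
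$$
\theta(R):=\min\left\{\frac{v((1-\lambda)z+\lambda w)}{M_{H_a}(v(z),v(w);\lambda)}\,\middle|\,z,w\in[-R,0],\ \lambda\in[0,1]\right\}.
$$
The function $\theta$ is continuous, and $\theta(0)=1$. Since $\log h(z)=-(1+o(1))z^2/4$ as $z\to-\infty$, we have
$$
M_{H_a}(v(-R),v(0);1/2)=ah\big(\tfrac12h^{-1}(e^{-R}/2)\big)=e^{-R/4+o(R)}\quad\mbox{as }R\to\infty,
$$
whereas $v(-R/2)=\frac a2e^{-R/2}$. So $\theta(R)\to0$. Hence $v(x_1)\notin\DD_\kappa$, and $\DD_\kappa$ is not local. Finally, $v(x_1)\one_{\{-R<x_1<0\}}$ belongs to $\DD_\kappa$ if and only if $\kappa\le\theta(R)$. As $\theta$ takes every value in $(0,1)$, the classes $\DD_\kappa$ are pairwise distinct. $\Box$

\end{document}
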